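\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of well-posedness and critical norm concentration
for the intercritical inhomogeneous NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give short proofs of the theorems of Cardoso, Farah and Guzm\'an on the equation
$$i\partial_tu+\Delta u+|x|^{-b}|u|^{2\sigma}u=0$$
in $\R^N$, in the range $0<s_c<1$, where $s_c=\frac N2-\frac{2-b}{2\sigma}$.
For data in $\dot H^{s_c}\cap\dot H^1$ we show that the Duhamel term lies in $H^1$,
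and we construct it from one nonlinear estimate with one admissible pair.
No fractional derivative of the nonlinearity, Lorentz space or non-admissible
inhomogeneous Strichartz estimate is used. The concentration of the critical Lebesgue
norm at blow-up is read off, with a rate, from a localized form of the sharp
Gagliardo--Nirenberg inequality. The same H\"older estimate underlies both arguments,
and it also gives the small data theorem in two dimensions.
\end{abstract}

\section{Introduction}

This note concerns the initial value problem for the focusing inhomogeneous nonlinear
Schr\"odinger (INLS) equation
\begin{equation}\label{IVP}
i\partial_tu+\Delta u+|x|^{-b}|u|^{2\sigma}u=0,\qquad u(x,0)=u_0(x),\qquad x\in\R^N,
\end{equation}
with $\sigma>0$ and $0<b<\min\{2,N\}$. Its energy is
$$
E[u]=\frac12\|\nabla u\|_{L^2}^2-\frac{P(u)}{2\sigma+2},
\qquad\text{where}\qquad P(u)=\int|x|^{-b}|u|^{2\sigma+2}\,dx .
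$$
The scaling $u\mapsto\mu^{\frac{2-b}{2\sigma}}u(\mu x,\mu^2t)$ preserves the equation
and the norms of $\dot H^{s_c}$ and $L^{\sigma_c}$, where
$$
s_c=\frac N2-\frac{2-b}{2\sigma},\qquad \sigma_c=\frac{2N\sigma}{2-b}=\frac{2N}{N-2s_c}.
$$
We always work in the intercritical range $0<s_c<1$, that is,
\begin{equation}\label{inter}
(N-2)\sigma<2-b<N\sigma .
\end{equation}

The $H^1$ theory of \eqref{IVP} began with Genoud and Stuart \cite{GS}, and the approach
through Strichartz estimates with Guzm\'an \cite{Guz}. Cardoso, Farah and Guzm\'an
\cite{CFG} built a local theory in $X=\dot H^{s_c}\cap\dot H^1$, where the mass may be
infinite, and used it to prove that the $L^{\sigma_c}$ norm concentrates at blow-up.
Later, Aloui and Tayachi \cite{AT} and Inada \cite{Inada} treated $H^s$ data in Lorentz
spaces. Campos, Correia and Farah \cite{CCF} treated $H^s$ and $\dot H^s$ data, using a
localized fractional Leibniz rule and non-admissible Strichartz estimates. These three
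works cover other regularities and continuous dependence, which we do not consider.

Our purpose is to prove the two principal results of \cite{CFG}, Theorems \ref{LWP} and
\ref{conc} below, by more elementary means and with the same hypotheses. We also prove
the other three theorems in the introduction of that paper, and we keep its numbering.
The first is a small data result. The Strichartz norms are defined in Section \ref{prelim}.

\begin{thm}\label{GWP}
Let $N=2$, $0<b<1$ and $\sigma>\frac{2-b}2$. For every $\eta>0$ there is $\delta>0$ with
the following property. If $\|u_0\|_{H^1}\le\eta$ and
$\|e^{it\Delta}u_0\|_{S(\dot H^{s_c})}<\delta$, then \eqref{IVP} has a unique solution
$u\in C(\R;H^1)$, and
$$
\|u\|_{S(\dot H^{s_c})}\le2\|e^{it\Delta}u_0\|_{S(\dot H^{s_c})},\qquad
\|u\|_{S(L^2)}+\|\nabla u\|_{S(L^2)}\le2c\|u_0\|_{H^1},
$$
where $c$ is the constant of the linear Strichartz estimate.
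\end{thm}

The second is the local theory in $X$.

\begin{thm}\label{LWP}
Let $N\ge3$, $0<b<\min\{\frac N2,2\}$, and assume \eqref{inter}. For $u_0\in X$ there is
$T>0$, depending only on an upper bound for $\|u_0\|_X$, such that \eqref{IVP} has exactly
one solution on $I=[-T,T]$ with
$$
u\in C(I;X)\cap L^q(I;\dot H^{s_c,p}\cap\dot H^{1,p})\cap L^a(I;L^r)
$$
for all $L^2$-admissible $(q,p)$ and all $\dot H^{s_c}$-admissible $(a,r)$.
Moreover, $u-e^{it\Delta}u_0\in C(I;H^1)$.
\end{thm}

The proof in \cite{CFG} estimates the nonlinearity at three levels of regularity. It
chooses exponents separately inside and outside the unit ball, and again for $N=3$.
We estimate only the gradient of the nonlinearity, in the endpoint space
$L^2_tL_x^{2N/(N+2)}$. By Sobolev's inequality, this bound already puts the nonlinearity
itself in $L^2_{t,x}$. So the Duhamel term lies in $H^1$, although $u_0$ need not, and all
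its norms at the level $s_c$ follow by embedding. The choice of exponents reduces to the
single line \eqref{tau}.

Several of the devices used here are borrowed. The contraction in a weaker metric is Kato's
\cite{Kato}. Subtracting the free evolution is common for data of infinite mass; see for
instance \cite{Ger}. Hardy's inequality is used to handle the derivative of the weight, in the
same endpoint space, by Guzm\'an and Murphy \cite{GM}. Lemma \ref{weight} packages the
splitting of $|x|^{-b}$ found in \cite{Guz,CCF}.

The threshold for blow-up comes from a sharp inequality on $Z=\dot H^1\cap L^{\sigma_c}$.

\begin{thm}\label{GN}
Let $N\ge1$, $0<b<\min\{2,N\}$,\footnote{In \cite{CFG} this is stated for $0<b<2$. If $N=1$
and $b\ge1$, the weight is not locally integrable and \eqref{sharp} fails for every test
function with $f(0)\neq0$.} and assume \eqref{inter}. Among the nonzero solutions in $Z$ of
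\begin{equation}\label{ell}
\Delta V+|x|^{-b}|V|^{2\sigma}V-|V|^{\sigma_c-2}V=0
\end{equation}
there is one, $V$, of least $L^{\sigma_c}$ norm. For all $f\in Z$,
\begin{equation}\label{sharp}
P(f)\le\frac{\sigma+1}{\|V\|_{L^{\sigma_c}}^{2\sigma}}\,
\|\nabla f\|_{L^2}^2\|f\|_{L^{\sigma_c}}^{2\sigma},
\end{equation}
with equality for $f=V$.
\end{thm}

In the last two statements, $N,b,\sigma$ are as in Theorem \ref{LWP}, and $u$ is the
solution with data $u_0\in X$, extended to its maximal forward interval $[0,T^*)$.

\begin{thm}\label{global}
If $\sup_{0\le t<T^*}\|u(t)\|_{\dot H^{s_c}}<\|V\|_{L^{\sigma_c}}$, then $T^*=\infty$.
\end{thm}

\begin{thm}\label{conc}
Suppose that $T^*<\infty$ and
\begin{equation}\label{bdd}
\sup_{0\le t<T^*}\|u(t)\|_{\dot H^{s_c}}<\infty .
\end{equation}
Let $\lambda(t)>0$ satisfy $R(t):=\lambda(t)\|\nabla u(t)\|_{L^2}^{1/(1-s_c)}\to\infty$ as
$t\to T^*$. Then
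$$
\liminf_{t\to T^*}\int_{|x|\le\lambda(t)}|u(x,t)|^{\sigma_c}\,dx
\ge\|V\|_{L^{\sigma_c}}^{\sigma_c}.
$$
More precisely, there are $\varepsilon=\varepsilon(N,b,\sigma)>0$ and a constant $C$,
depending also on the supremum in \eqref{bdd}, such that
\begin{equation}\label{rate}
\|u(t)\|_{L^{\sigma_c}(|x|\le\lambda(t))}^{2\sigma}\ge
\|V\|_{L^{\sigma_c}}^{2\sigma}\Big(1-\frac{2E[u_0]}{\|\nabla u(t)\|_{L^2}^2}\Big)
-CR(t)^{-\varepsilon}\qquad\text{whenever }R(t)\ge1 .
\end{equation}
\end{thm}

In \cite{CFG} the concentration is obtained from weak limits of rescaled solutions and a
compact embedding. We instead apply \eqref{sharp} at each fixed time to a cutoff of $u(t)$,
which also gives \eqref{rate}. Compactness is needed only to produce $V$, where we follow
Weinstein's variational method \cite{W}, as \cite{CFG} does. Cutoff arguments for
concentration go back to the radial results of Merle and Tsutsumi \cite{MT} and of Holmer and
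Roudenko \cite{HR}. The closest to ours is that of Cardoso and Farah \cite{CF}, who replace
radial symmetry by the decay of $|x|^{-b}$. For $H^1$ data and $\sigma<2/N$, without assuming
\eqref{bdd}, they localize in space and frequency and obtain concentration of an unspecified
positive amount. They also show that \eqref{bdd} excludes finite time blow-up when
$\sigma<2/N$. We do not address the existence of blow-up solutions satisfying \eqref{bdd}.

Section \ref{prelim} contains the standard tools and the weighted estimate. Theorems \ref{GWP}
and \ref{LWP} are proved, independently of each other, in Section \ref{wp}. Theorems \ref{GN}
and \ref{global} are proved in Section \ref{gn}, and Theorem \ref{conc} in Section \ref{cn}.

\section{Notation and Preliminaries}\label{prelim}

We write $D^s=(-\Delta)^{s/2}$, $\|f\|_{\dot H^{s,p}}=\|D^sf\|_{L^p}$ and
$B_R=\{|x|\le R\}$. The norm of an intersection is the sum of the norms, and $Z$ is the
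space of $f\in L^{\sigma_c}$ with $\nabla f\in L^2$. For $N\ge3$ we put
$2^*=\frac{2N}{N-2}$ and $2_*=\frac{2N}{N+2}$; for $N\le2$ we put $2^*=\infty$. Set
$$
F(u)=|x|^{-b}|u|^{2\sigma}u,\qquad \D g(t)=i\int_0^te^{i(t-t')\Delta}g(t')\,dt' .
$$
A solution of \eqref{IVP} means a solution of $u=e^{it\Delta}u_0+\D F(u)$.

For $0\le s<1$, a pair $(q,p)$ with $2\le q\le\infty$ and $p<\infty$ is
\emph{$\dot H^s$-admissible} if $\frac2q=\frac N2-\frac Np-s$. For $s=0$ we say
$L^2$-admissible. The norm $\|u\|_{S(\dot H^s)}$, used only for $N=2$, is the supremum of
$\|u\|_{L^q_tL^p_x}$ over these pairs. As usual in two dimensions, the supremum is restricted
to $p\le p_0$ for a fixed large $p_0$, so that constants are uniform. Any
$p_0>\frac{4\sigma}{1-b}$ will do; the proof in \cite{CFG} also needs exponents above this
value.

The next two lemmas are classical; see \cite{BL,Caz} and \cite{KT}.

\begin{lemma}[Sobolev, Hardy, Gagliardo--Nirenberg]\label{sob}
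Let $1<p<\infty$.
\begin{itemize}
\item[(i)] If $s>0$ and $\frac Nr=\frac Np-s>0$, then $\dot H^{s,p}\subset L^r$. Also
$W^{1,p}\subset\dot H^{s,p}$ for $0\le s\le1$, and $\|Df\|_{L^p}\simeq\|\nabla f\|_{L^p}$.
\item[(ii)] If $p<N$ and $f\in L^m$ for some $m<\infty$, then
$\|f\|_{L^{Np/(N-p)}}+\||x|^{-1}f\|_{L^p}\lesssim\|\nabla f\|_{L^p}$.
\item[(iii)] If $2\le\ell\le k<2^*$, then
$\|f\|_{L^k}\lesssim\|f\|_{L^\ell}+\|\nabla f\|_{L^2}$.
\end{itemize}
\end{lemma}

\begin{lemma}[Strichartz]\label{str}
If $(q,p)$ and $(\tilde q,\tilde p)$ are $L^2$-admissible, then, uniformly in the interval
$I\ni0$,
$$
\|e^{it\Delta}f\|_{L^q_IL^p_x}\lesssim\|f\|_{L^2},\qquad
\|\D g\|_{L^q_IL^p_x}\lesssim\|g\|_{L^{\tilde q'}_IL^{\tilde p'}_x},
$$
and $\D g\in C(I;L^2)$ when the last norm is finite.
\end{lemma}

If $(a,r)$ is $\dot H^{s_c}$-admissible and $\frac Np=\frac Nr+s_c$, then $(a,p)$ is
$L^2$-admissible, and Lemma \ref{sob}(i) gives
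\begin{equation}\label{embed}
\|u\|_{L^a_IL^r_x}\lesssim\|u\|_{L^a_I\dot H^{s_c,p}_x}\lesssim\|u\|_{L^a_IW^{1,p}_x}.
\end{equation}

For $x\ne0$ we have the pointwise bounds
\begin{align}
|F(u)-F(v)|&\lesssim|x|^{-b}\big(|u|^{2\sigma}+|v|^{2\sigma}\big)|u-v|,\label{diff}\\
|x|^{-1}|F(u)|+|\nabla F(u)|&\lesssim|x|^{-b}|u|^{2\sigma}
\big(|x|^{-1}|u|+|\nabla u|\big).\label{grad}
\end{align}
To remove the origin and infinity, fix $\zeta\in C_c^\infty$ equal to $1$ near $0$, and let
$\zeta_n(x)=\zeta(x/n)-\zeta(nx)$. The functions $1-\zeta_n$ and $|x|\nabla\zeta_n$ are
uniformly bounded and tend to $0$ at each $x\ne0$. If the right side of \eqref{grad} lies in
$L^p$ with $1<p<N$, dominated convergence gives $\nabla(\zeta_nF(u))\to\nabla F(u)$ in $L^p$.
In that case \eqref{grad} controls the distributional gradient on all of $\R^N$, and Lemma
\ref{sob}(ii) holds for $f=F(u)$ by Fatou's lemma.

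All our estimates of the weight come from the following lemma.

\begin{lemma}\label{weight}
Let $\alpha,\beta>0$, $1\le\rho<\infty$ and $1\le\ell<k<\infty$. If
$$
\frac{\alpha N}k<\frac N\rho-\beta<\frac{\alpha N}\ell,
\qquad\text{then}\qquad
\big\||x|^{-\beta}|f|^\alpha\big\|_{L^\rho}\lesssim\|f\|_{L^\ell\cap L^k}^\alpha .
$$
\end{lemma}

\begin{proof}
For small $\kappa\in(0,\beta)$, the exponents defined by
$\frac{\alpha N}{m_\pm}=\frac N\rho-(\beta\pm\kappa)$ lie between $\ell$ and $k$. By H\"older's
inequality, the norm in question is at most
$$
\big\||x|^{-\beta}\big\|_{L^{N/(\beta+\kappa)}(B_1)}\|f\|_{L^{m_+}}^\alpha
+\big\||x|^{-\beta}\big\|_{L^{N/(\beta-\kappa)}(\R^N\setminus B_1)}\|f\|_{L^{m_-}}^\alpha ,
$$
and both norms of the weight are finite.
\end{proof}

The hypothesis of Lemma \ref{weight} is an open condition, so the potential energy is
controlled with some room to spare.

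\begin{coro}\label{room}
Assume $0<b<\min\{2,N\}$ and \eqref{inter}. There is $\varepsilon\in(0,1-s_c)$ such that
\begin{equation}\label{moment}
\int\big(|x|^{-\varepsilon}+|x|^{\varepsilon}\big)|x|^{-b}|f|^{2\sigma+2}\,dx
\lesssim\|f\|_Z^{2\sigma+2}.
\end{equation}
In particular $Z\subset L^{2\sigma+2}(|x|^{-b}dx)$, so $P$ and $E$ are $C^1$ on $Z$.
\end{coro}

\begin{proof}
We have $\frac{(2\sigma+2)N}{2^*}<N-b<N-b+2(1-s_c)=\frac{(2\sigma+2)N}{\sigma_c}$.
Apply Lemma \ref{weight} with $\alpha=2\sigma+2$, $\beta=b\pm\varepsilon$, $\rho=1$,
$\ell=\sigma_c$ and $k<2^*$ close to $2^*$, and then Lemma \ref{sob}(iii).
\end{proof}

\section{Well-posedness theory}\label{wp}

\subsection{Global well-posedness in $H^1(\R^2)$}

In this subsection $N=2$ and $0<b<1$. Let $(a,m)$ be the $\dot H^{s_c}$-admissible pair with
$m=p_0$. Thus $\frac2a+\frac2m=1-s_c=\frac{2-b}{2\sigma}$ and $a<\infty$.

\begin{lemma}\label{2D}
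There are $\theta>0$ and an $L^2$-admissible pair $(q,r)$ such that $\nu:=2\sigma-\theta>1$
and, on any interval $I$,
\begin{align}
\big\||x|^{-b}|u|^{2\sigma}g\big\|_{L^{q'}_IL^{r'}_x}
&\lesssim\|u\|_{L^a_IL^m_x}^\nu\|u\|_{L^\infty_IH^1_x}^\theta\|g\|_{L^\infty_IL^2_x},
\label{2Da}\\
\|F(u)\|_{L^{q'}_IW^{1,r'}_x}
&\lesssim\|u\|_{L^a_IL^m_x}^\nu\|u\|_{L^\infty_IH^1_x}^{1+\theta}.\label{2Db}
\end{align}
\end{lemma}

\begin{proof}
Define
$$
\frac2\rho=b+\theta(1-s_c),\qquad\frac1\gamma=\frac1\rho+\frac12,\qquad
\frac1{r'}=\frac1\gamma+\frac\nu m,\qquad\frac1{q'}=\frac\nu a .
$$
Since $2\sigma>1$ and $b+\frac{4\sigma}m<1$, for small $\theta$ we have $\nu>1$ and $1<r'<2$.
Also $\frac2{q'}+\frac2{r'}=1+b+2\sigma(1-s_c)=3$, so $(q,r)$ is $L^2$-admissible.
As $0<\theta(1-s_c)<\theta$, Lemma \ref{weight} with $\ell=2$ and $k$ large gives
$$
\big\||x|^{-b}|f|^\theta\big\|_{L^\rho}\lesssim\|f\|_{H^1}^\theta,\qquad
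\big\||x|^{-b-1}|f|^{1+\theta}\big\|_{L^\gamma}\lesssim\|f\|_{H^1}^{1+\theta}.
$$
Place the remaining factor $|u|^\nu$ in $L^{a/\nu}_IL^{m/\nu}_x$. The first bound then gives
\eqref{2Da}. The second, together with \eqref{grad} and \eqref{2Da} for $g=u,\nabla u$, gives
\eqref{2Db}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GWP}]
Let $\delta_0=\|e^{it\Delta}u_0\|_{S(\dot H^{s_c})}<\delta$, and give the set
$$
\mathcal B=\big\{u:\ \|u\|_{L^\infty_tH^1_x}\le2\|u_0\|_{H^1},\
\|u\|_{L^a_tL^m_x}\le2\delta_0\big\}
$$
the metric of $L^\infty_tL^2_x$. It is complete, because both norms are weakly lower
semicontinuous. Let $u\in\mathcal B$ and $w=\D F(u)$. By Lemma \ref{str}, \eqref{embed} and
\eqref{2Db}, we have $w\in C(\R;H^1)$ and
$$
\|w\|_{S(L^2)}+\|\nabla w\|_{S(L^2)}+\|w\|_{S(\dot H^{s_c})}
\le C\delta_0^\nu\|u_0\|_{H^1}^{1+\theta}\le\min\{\delta_0,\|u_0\|_{H^1}\}
$$
if $\delta$ is small in terms of $\eta$; here we use $\nu>1$. So
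$u\mapsto e^{it\Delta}u_0+\D F(u)$ maps $\mathcal B$ to itself. By \eqref{diff} and \eqref{2Da}
its Lipschitz constant is $O(\delta^\nu\eta^\theta)$, so it has a fixed point for small
$\delta$. The stated bounds follow from the last display, since $c\ge1$.

For uniqueness, note that $\|u\|_{L^a_IL^m_x}\lesssim|I|^{1/a}\|u\|_{L^\infty_IH^1_x}$.
Hence, by \eqref{diff} and \eqref{2Da}, two solutions in $C(\R;H^1)$ that agree at one time
agree near that time.
\end{proof}

\subsection{Local well-posedness in $\dot H^{s_c}\cap\dot H^1$}

Now let $N,b,\sigma$ be as in Theorem \ref{LWP}. Choose $\tau$ with
\begin{equation}\label{tau}
0<\tau<\frac{N-2}2,\qquad (N-2)\sigma+b-1<(2\sigma+1)\tau<1 .
\end{equation}
This is possible, because $(N-2)\sigma+b-1$ is less than $1$ by \eqref{inter}, and less than
$(2\sigma+1)\frac{N-2}2$ since $b<\frac N2$. Put
$$
\frac2q=\tau,\qquad\frac Np=\frac N2-\tau,\qquad\frac N\ell=\frac Np-s_c,\qquad
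\theta=\frac12-\frac{2\sigma+1}q .
$$
By \eqref{tau}, the pair $(q,p)$ is $L^2$-admissible, $p<N$ and $\theta>0$. Let $Y$ be the
space with norm $\|f\|_Y=\|f\|_{L^\ell}+\|\nabla f\|_{L^p}$. Lemma \ref{sob}(i) gives
$W^{1,p}\subset\dot H^{s_c,p}\cap\dot H^{1,p}\subset Y$.

\begin{lemma}\label{key}
On any bounded interval $I$,
\begin{align}
\big\||x|^{-b}|u|^{2\sigma}g\big\|_{L^2_IL^{2_*}_x}
&\lesssim|I|^\theta\|u\|_{L^q_IY}^{2\sigma}\|g\|_{L^q_IL^p_x},\label{keya}\\
\|F(u)\|_{L^2_IL^2_x}+\|\nabla F(u)\|_{L^2_IL^{2_*}_x}
&\lesssim|I|^\theta\|u\|_{L^q_IY}^{2\sigma+1}.\label{keyb}
\end{align}
\end{lemma}

\begin{proof}
Let $\frac N\rho=1+\tau$ and $\frac Nk=\frac Np-1$. Then $\frac1\rho+\frac1p=\frac1{2_*}$ and
$Y\subset L^\ell\cap L^k$. With $\alpha=2\sigma$ and $\beta=b$, the hypothesis of Lemma
\ref{weight} reads
$$
(N-2)\sigma-2\sigma\tau<1+\tau-b<2-b-2\sigma\tau ,
$$
which is the second condition in \eqref{tau}. Hence
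$\||x|^{-b}|u|^{2\sigma}\|_{L^\rho}\lesssim\|u\|_Y^{2\sigma}$, and H\"older's inequality in
space and time gives \eqref{keya}.

Take $g=|x|^{-1}|u|+|\nabla u|$. Since $p<N$, Hardy's inequality gives
$\|g\|_{L^p}\lesssim\|u\|_Y$. So \eqref{grad} and \eqref{keya} bound the gradient in
\eqref{keyb}. Finally, $\|F(u)\|_{L^2}\lesssim\|\nabla F(u)\|_{L^{2_*}}$ by Sobolev's
inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LWP}]
Let $A\ge\|u_0\|_X$, $T\le1$ and $z=e^{it\Delta}u_0$. By Lemma \ref{str}, applied to
$D^{s_c}u_0$ and $Du_0$, and by \eqref{embed}, $z$ belongs to all the spaces in the theorem,
and $\|z\|_{L^q_IY}\lesssim A$. We seek $u=z+w$, where $w$ is a fixed point of
$G(w)=\D F(z+w)$ in
$$
\mathcal B=\big\{w:\ \|w\|_{L^q_IW^{1,p}_x}\le A\big\}.
$$
Give $\mathcal B$ the metric of $L^q_IL^p_x$. It is complete, since a closed ball of the
reflexive space $L^q_IW^{1,p}_x$ is weakly compact.

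For $w\in\mathcal B$ we have $\|z+w\|_{L^q_IY}\lesssim A$. Apply Lemma \ref{str}, measuring $F$
in $L^1_IL^2_x$, and measuring $\nabla F$ and differences of $F$ in $L^2_IL^{2_*}_x$. By Lemma
\ref{key} and \eqref{diff}, $G(w)\in C(I;H^1)$ and, for every $L^2$-admissible
$(\tilde q,\tilde p)$,
\begin{align*}
\|G(w)\|_{L^{\tilde q}_IW^{1,\tilde p}_x}&\lesssim T^\theta A^{2\sigma+1},\\
\|G(w_1)-G(w_2)\|_{L^q_IL^p_x}&\lesssim T^\theta A^{2\sigma}\|w_1-w_2\|_{L^q_IL^p_x}.
\end{align*}
Thus $G$ is a contraction of $\mathcal B$ when $T^\theta A^{2\sigma}$ is small. Its fixed point
lies in $C(I;H^1)$ and in every $L^{\tilde q}_IW^{1,\tilde p}_x$. By Lemma \ref{sob}(i) and
\eqref{embed}, it belongs to all the spaces in the theorem, and so does $u$.

Let $u,v$ be two solutions in this class with the same data. They lie in $L^q_IY$, so
$u-v=\D F(u)-\D F(v)\in L^q_IL^p_x$ by \eqref{keyb}. On any interval $J\subset I$ containing a
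time at which they agree, \eqref{diff} and \eqref{keya} give
$\|u-v\|_{L^q_JL^p_x}\le C|J|^\theta\|u-v\|_{L^q_JL^p_x}$, with $C$ independent of $J$.
Covering $I$ by short intervals, we get $u=v$.
\end{proof}

We also need the conservation of energy in $X$, which \cite{CFG} uses without a separate proof.
As in Ozawa \cite{Oz}, it follows from the Strichartz bounds.

\begin{coro}\label{cons}
The maximal solution satisfies $E[u(t)]=E[u_0]$ on $[0,T^*)$. If $T^*<\infty$, then
$\|u(t)\|_X\to\infty$ as $t\to T^*$.
\end{coro}

\begin{proof}
The second claim holds because the existence time depends only on $A$. For the first, fix
$I=[0,t]\subset[0,T^*)$. Let $u_n$ and $f_n$ be the spatial mollifications of $u$ and $F(u)$ at
scale $1/n$, and let $h_n=f_n-F(u_n)$. Then $\partial_tu_n=i(\Delta u_n+f_n)\in L^2_IH^1_x$.
With the $L^2$ pairing,
$$
\frac d{dt}E[u_n]=-\re\big\langle\Delta u_n+F(u_n),\,i(\Delta u_n+f_n)\big\rangle
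=\re\langle h_n,if_n\rangle-\re\langle\nabla h_n,i\nabla u_n\rangle .
$$
Since $\|u_n\|_Y\le\|u\|_Y$, \eqref{keyb} bounds $h_n$ in $L^2_IL^2_x$ and $\nabla h_n$ in
$L^2_IL^{2_*}_x$. As $h_n\to0$ almost everywhere, both tend weakly to zero. On the other hand,
$f_n$ and $\nabla u_n$ converge strongly in the dual spaces $L^2_IL^2_x$ and $L^2_IL^{2^*}_x$.
Integrate over $I$ and let $n\to\infty$, using that $u_n\to u$ in $Z$ at each time.
\end{proof}

\section{Gagliardo--Nirenberg inequality and global solutions}\label{gn}

We work under the hypotheses of Theorem \ref{GN}, and begin with Pohozaev's identity.

\begin{lemma}\label{poh}
Every solution $\phi\in Z$ of \eqref{ell} satisfies $E[\phi]=0$.
\end{lemma}

\begin{proof}
Test functions are dense in $Z$, so we may test the equation with $\phi$. This gives
\begin{equation}\label{nehari}
\|\nabla\phi\|_{L^2}^2-P(\phi)+\|\phi\|_{L^{\sigma_c}}^{\sigma_c}=0 .
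\end{equation}
Both $2\sigma+2$ and $\sigma_c$ are less than $2^*$, so the usual elliptic bootstrap gives
$\phi\in C^2(\R^N\setminus\{0\})$. For $x\ne0$, the vector field
$$
\Theta=x\Big(\frac{|\nabla\phi|^2}2-\frac{|x|^{-b}|\phi|^{2\sigma+2}}{2\sigma+2}
+\frac{|\phi|^{\sigma_c}}{\sigma_c}\Big)-\re\big((x\cdot\nabla\bar\phi)\nabla\phi\big)
$$
satisfies, by \eqref{ell},
$$
\operatorname{div}\Theta=\frac{N-2}2|\nabla\phi|^2
-\frac{N-b}{2\sigma+2}|x|^{-b}|\phi|^{2\sigma+2}+\frac N{\sigma_c}|\phi|^{\sigma_c}.
$$
Since $|x|^{-1}\Theta\in L^1$, we have
$\int\operatorname{div}\Theta=-\lim_n\int\Theta\cdot\nabla\zeta_n=0$. Subtracting
$N/\sigma_c$ times \eqref{nehari} leaves $-2(1-s_c)E[\phi]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GN}]
The quotient $Q(f)=P(f)\|\nabla f\|_{L^2}^{-2}\|f\|_{L^{\sigma_c}}^{-2\sigma}$ is unchanged when
$f(x)$ is replaced by $\kappa f(\mu x)$ with $\kappa,\mu>0$. Since $s_c\ne1$, such a change can
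give the two norms any prescribed positive values. Hence $K=\sup_{f\ne0}Q(f)$ is finite by
Corollary \ref{room}, and there are $f_n$ with
$\|\nabla f_n\|_{L^2}=\|f_n\|_{L^{\sigma_c}}=1$ and $P(f_n)\to K$. We may assume
$f_n\rightharpoonup g$ in $Z$. By \eqref{moment}, the part of $P(f_n)$ outside
$\{R^{-1}\le|x|\le R\}$ is $O(R^{-\varepsilon})$, uniformly in $n$. On this annulus,
$f_n\to g$ in $L^{2\sigma+2}$ by Rellich's theorem. So $P(g)=K>0$. Both norms of $g$ are at most
$1$, and therefore $g$ maximizes $Q$.

Rescale $g$ to a maximizer $V$ with
$$
\|V\|_{L^{\sigma_c}}^{2\sigma}=\frac{\sigma+1}K,\qquad
\sigma\|\nabla V\|_{L^2}^2=\|V\|_{L^{\sigma_c}}^{\sigma_c}.
$$
Then \eqref{sharp} holds, and $P(V)=(\sigma+1)\|\nabla V\|_{L^2}^2$. The Euler--Lagrange
equation of $\log Q$ at $V$ is
$$
\frac{(\sigma+1)F(V)}{P(V)}+\frac{\Delta V}{\|\nabla V\|_{L^2}^2}
-\frac{\sigma|V|^{\sigma_c-2}V}{\|V\|_{L^{\sigma_c}}^{\sigma_c}}=0,
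$$
which is \eqref{ell}. Finally, any nonzero solution $\phi$ has
$Q(\phi)=(\sigma+1)\|\phi\|_{L^{\sigma_c}}^{-2\sigma}$ by Lemma \ref{poh}. Since $Q(\phi)\le K$,
we get $\|\phi\|_{L^{\sigma_c}}\ge\|V\|_{L^{\sigma_c}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
For $N\ge3$ we have $\|f\|_{L^{\sigma_c}}\le\|f\|_{\dot H^{s_c}}$.\footnote{The embedding
$\dot H^1\subset L^{2^*}$ has norm $\big(\frac{N(N-2)}4|\mathbb S^N|^{2/N}\big)^{-1/2}<1$ by
\cite{Tal}. Complex interpolation with the identity on $L^2$ gives the claim.} So Corollary
\ref{cons} and \eqref{sharp} give
$$
2E[u_0]\ge\|\nabla u(t)\|_{L^2}^2
\Big(1-\|V\|_{L^{\sigma_c}}^{-2\sigma}\sup_{t'<T^*}\|u(t')\|_{\dot H^{s_c}}^{2\sigma}\Big).
$$
Thus $\|u(t)\|_X$ stays bounded, and $T^*=\infty$ by Corollary \ref{cons}.
\end{proof}

\section{Critical norm concentration}\label{cn}

Let $K=(\sigma+1)\|V\|_{L^{\sigma_c}}^{-2\sigma}$, and let $\varepsilon$ be as in Corollary
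\ref{room}. Up to a small error, the sharp inequality involves only the $L^{\sigma_c}$ norm on a
large ball about the origin.

\begin{prop}\label{loc}
For each $M>0$ there is $C_M$ such that, if $\|\nabla f\|_{L^2}=1$,
$\|f\|_{L^{\sigma_c}}\le M$ and $R\ge1$, then
$$
P(f)\le K\|f\|_{L^{\sigma_c}(B_R)}^{2\sigma}+C_MR^{-\varepsilon}.
$$
\end{prop}

\begin{proof}
Let $\chi=\max\{1-|x|/R,0\}$. Then $1-\chi^{2\sigma+2}\le(2\sigma+2)(|x|/R)^\varepsilon$, so
\eqref{moment} gives $P(f)\le P(\chi f)+C_MR^{-\varepsilon}$. By H\"older's inequality,
$$
\|\nabla(\chi f)\|_{L^2}\le1+R^{-1}\|f\|_{L^2(B_R)}\le1+CMR^{s_c-1}\le1+CMR^{-\varepsilon}.
$$
Now apply \eqref{sharp} to $\chi f$, using
$\|\chi f\|_{L^{\sigma_c}}\le\|f\|_{L^{\sigma_c}(B_R)}\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
Fix $t$ with $R(t)\ge1$, and put
$$
\mu=\|\nabla u(t)\|_{L^2}^{-1/(1-s_c)},\qquad f(x)=\mu^{\frac{2-b}{2\sigma}}u(\mu x,t).
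$$
Then $\|\nabla f\|_{L^2}=1$, and $\|f\|_{L^{\sigma_c}}=\|u(t)\|_{L^{\sigma_c}}$ is bounded
independently of $t$ by \eqref{bdd}. By scaling and conservation of energy,
$$
P(f)=(\sigma+1)\Big(1-\frac{2E[u_0]}{\|\nabla u(t)\|_{L^2}^2}\Big),\qquad
\|f\|_{L^{\sigma_c}(B_{R(t)})}=\|u(t)\|_{L^{\sigma_c}(B_{\lambda(t)})}.
$$
Proposition \ref{loc}, divided by $K$, is therefore \eqref{rate}. By Corollary \ref{cons} and
\eqref{bdd}, $\|\nabla u(t)\|_{L^2}\to\infty$ as $t\to T^*$. So the right side of \eqref{rate}
tends to $\|V\|_{L^{\sigma_c}}^{2\sigma}$, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AT} L. Aloui and S. Tayachi, Local well-posedness for the inhomogeneous nonlinear
Schr\"odinger equation, \emph{Discrete Contin. Dyn. Syst.} 41 (2021), 5409--5437.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.

\bibitem{CCF} L. Campos, S. Correia and L. G. Farah, Sharp well-posedness and ill-posedness
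results for the inhomogeneous NLS equation, arXiv:2210.07060.

\bibitem{CF} M. Cardoso and L. G. Farah, Blow-up solutions of the intercritical inhomogeneous
NLS equation: the non-radial case, arXiv:2105.10748.

\bibitem{CFG} M. Cardoso, L. G. Farah and C. M. Guzm\'an, On well-posedness and concentration of
blow-up solutions for the intercritical inhomogeneous NLS equation, arXiv:2004.06706.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10,
Amer. Math. Soc., 2003.

\bibitem{GS} F. Genoud and C. A. Stuart, Schr\"odinger equations with a spatially decaying
nonlinearity: existence and stability of standing waves, \emph{Discrete Contin. Dyn. Syst.} 21
(2008), 137--186.

\bibitem{Ger} P. G\'erard, The Cauchy problem for the Gross--Pitaevskii equation, \emph{Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 765--779.

\bibitem{Guz} C. M. Guzm\'an, On well posedness for the inhomogeneous nonlinear Schr\"odinger
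equation, \emph{Nonlinear Anal. Real World Appl.} 37 (2017), 249--286.

\bibitem{GM} C. M. Guzm\'an and J. Murphy, Scattering for the non-radial energy-critical
inhomogeneous NLS, arXiv:2101.04813.

\bibitem{HR} J. Holmer and S. Roudenko, On blow-up solutions to the 3D cubic nonlinear
Schr\"odinger equation, \emph{Appl. Math. Res. Express} (2007), abm004.

\bibitem{Inada} K. Inada, Local well-posedness for generalized inhomogeneous nonlinear
Schr\"odinger equations, arXiv:2611.27619.

\bibitem{Kato} T. Kato, On nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e
Phys. Th\'eor.} 46 (1987), 113--129.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120
(1998), 955--980.

\bibitem{MT} F. Merle and Y. Tsutsumi, $L^2$ concentration of blow-up solutions for the
nonlinear Schr\"odinger equation with critical power nonlinearity, \emph{J. Differential
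Equations} 84 (1990), 205--214.

\bibitem{Oz} T. Ozawa, Remarks on proofs of conservation laws for nonlinear Schr\"odinger
equations, \emph{Calc. Var. Partial Differential Equations} 25 (2006), 403--408.

\bibitem{Tal} G. Talenti, Best constant in Sobolev inequality, \emph{Ann. Mat. Pura Appl.} 110
(1976), 353--372.

\bibitem{W} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation
estimates, \emph{Comm. Math. Phys.} 87 (1983), 567--576.

\end{thebibliography}
\end{document}
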